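\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dA}{\mathcal{A}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\dE}{\mathcal{E}}
\newcommand{\dH}{\mathcal{H}}
\newcommand{\dN}{\mathcal{N}}
\newcommand{\dS}{\mathcal{S}}
\newcommand{\dT}{\mathcal{T}}
\newcommand{\dV}{\mathcal{V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\setcounter{tocdepth}{1}

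\title[Extensions by averaging]{Extensions and traces of Sobolev data on uniformly rectifiable boundaries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the extension and trace theorem of Azzam, Mourgoglou and Villa for Haj\l{}asz--Sobolev functions on a uniformly rectifiable boundary, without using their Dorronsoro theorem. The extension is a linear average. For Lipschitz data its Hessian is bounded by Tolsa's $\alpha$ numbers of the graph of the datum. We also correct the definition of the trace at points where the two one-sided limits differ.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^{d+1}$ be open, with boundary $E$ and surface measure $\sigma=\dH^d|_E$. To identify the boundary values of a space of functions on $\Omega$, one needs a bounded trace and a bounded extension. Azzam, Mourgoglou and Villa \cite{AMV2} studied both when the boundary space is the Haj\l{}asz--Sobolev space $M^{1,p}(E)$. We give a simpler proof of their theorem.

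Write $\delta(X)=\dist(X,E)$. For $x\in E$, $a\geq2$ and $F:\Omega\to\R^m$, put
\[
\Gamma_a(x)=\{X\in\Omega:|X-x|<a\,\delta(X)\},\qquad \dN_a(F)(x)=\sup_{\Gamma_a(x)}|F|.
\]
We omit the index when $a=2$, and we set
\[
\dS(F)(x)=\Big(\int_{\Gamma(x)}|F(X)|^2\,\frac{dX}{\delta(X)^{d+1}}\Big)^{1/2}.
\]
The spaces on the domain are
\begin{align*}
\dV_p&=\{u\in C^1(\Omega):\dN(\nabla u)\in L^p(\sigma)\},\\
\dV_p^S&=\{u\in \dV_p\cap C^2(\Omega):\dS(\delta\nabla^2u)\in L^p(\sigma)\}.
\end{align*}

\begin{definition}
The open set $\Omega$ is a \emph{corkscrew domain} if, for some $c>0$, each set $\Omega\cap B(x,r)$ with $x\in E$ and $0<r<\diam\Omega$ contains a ball of radius $cr$.
\end{definition}

\begin{definition}\label{d:john}
A bounded open set $\Omega$ is a \emph{local John domain} with constant $\theta\in(0,1]$ if, whenever $\xi\in E$ and $0<r<\diam\Omega$, some $Y\in B(\xi,r)$ has these two properties. First, $B(Y,\theta r)\subset\Omega$. Second, each $x\in E\cap B(\xi,r)$ is joined to $Y$ by a \emph{carrot path}: a path $\gamma:[0,1]\to\overline\Omega$ from $x$ to $Y$, of length at most $r/\theta$, with $\delta(\gamma(t))>\theta|\gamma(t)-x|$ for $t>0$.
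\end{definition}

Local John domains are corkscrew domains. In our setting, $E$ has a tangent plane at almost every $x$, and one or both of the unit normals point into $\Omega$ (Lemma~\ref{l:limits}). Call the inner normals $n^+$ and $n^-$, with $n^+=n^-$ if there is only one. The limits of the Whitney averages of $u$ at $x$ are
\begin{equation}\label{e:upm}
u^\pm(x)=\lim_{r\to0}\fint_{B(x+rn^\pm,\,r/4)}u(X)\,dX.
\end{equation}

\begin{definition}\label{d:trace}
A measurable function $\dT u$ is a \emph{trace of $u$ in the sense of Whitney averages} if, for $\sigma$-a.e.\ $x$, the limits \eqref{e:upm} exist and $\dT u(x)=w\,u^+(x)+(1-w)\,u^-(x)$ for some $w\in[0,1]$.
\end{definition}

Here is the theorem, with its parts numbered as in \cite{AMV2}.

\begin{maintheorem}\label{t:main}
Suppose that $d\geq1$, $1<p<\infty$, and that $\Omega\subset\R^{d+1}$ is a corkscrew domain whose boundary $E$ is uniformly $d$-rectifiable.
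\begin{enumerate}
\item Each $f\in M^{1,p}(E)$ has an extension $u\in\dV_p^S$ such that, for every Haj\l{}asz upper gradient $g$ of $f$,
\[
\|\dN(\nabla u)\|_{L^p(\sigma)}+\|\dS(\delta\nabla^2u)\|_{L^p(\sigma)}\lesssim\|g\|_{L^p(\sigma)}.
\]
\item Each $u\in\dV_p$ has a trace $\dT u$ in the sense of Whitney averages.
\item If the function $f$ in (1) is Lipschitz, then $u$ is Lipschitz on $\overline\Omega$, and $\nabla u$ converges non-tangentially to the tangential gradient $\nabla_tf$ at $\sigma$-a.e.\ point.
\end{enumerate}
Suppose in addition that $\Omega$ is a local John domain with constant $\theta$.
\begin{enumerate}
\item[(4)] The trace $\dT$, given by \eqref{e:T} below, maps $\dV_p$ into $M^{1,p}(E)$, and
\[
\|\dT u\|_{\dot M^{1,p}(E)}\lesssim_{p,\theta}\|\dN(\nabla u)\|_{L^p(\sigma)}.
\]
\item[(5)] This map is onto. In fact the extension in (1) converges non-tangentially to $f$ at $\sigma$-a.e.\ point, and $\dT u=f$.
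\end{enumerate}
\end{maintheorem}

\begin{remark}\label{r:weights}
Wherever $u^+=u^-$, our trace and that of \cite{AMV2} are both the non-tangential limit of $u$. Where $u^+\neq u^-$, a correction is needed. The trace in \cite[\S3.1]{AMV2} has $w\in\{0,\frac12,1\}$, and \emph{with that restriction (4) is false}. We therefore let $w$ range over $[0,1]$ and depend on $u$ as well as $x$, so that $\dT$ may be non-linear. This cannot be avoided: on some of the open sets in Definition~\ref{d:john}, no linear trace satisfies (4). Both assertions are proved in Section~\ref{s:example}.
\end{remark}

We now describe the earlier work and what we take from it. In \cite{AMV2}, the extension is glued together from almost optimal affine approximations of $f$. Mourgoglou and Tolsa \cite{MT} use the same construction for the regularity problem. The square function bound in \cite{AMV2} is deduced from the Dorronsoro theorem of \cite{AMV1}, which rests in turn on a Carleson estimate of David and Semmes for Lipschitz functions \cite[Proposition III.4.2]{DS}. Part (3) needs further results of \cite{AMV1,MT}, and the trace is treated by a case analysis of components of Whitney regions.

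None of those results is used here. Our only deep input is Tolsa's theorem on the flatness of uniformly rectifiable measures \cite{To}. We extend $f$ by averaging it against a radial bump. If $f$ is Lipschitz, this average is a quotient of two integrals against a uniformly rectifiable measure on the graph of $f$. For a flat measure the same quotient is affine. This one comparison gives both the Hessian bound for Lipschitz data and the convergence of the gradient. Because the extension is linear, the step from Lipschitz to Sobolev data is short.

The individual devices are known. Extension by averaging is classical \cite{JW}. Comparing kernel integrals with those of flat measures, to obtain Carleson estimates and non-tangential limits, is the method developed for regularized distances by David, Feneuil and Mayboroda \cite{DFM} and by David, Engelstein and Mayboroda \cite{DEM}. Passing from a Lipschitz function to its graph is familiar from the theory in \cite{DS}. The good-$\lambda$ argument with Lipschitz truncation follows the plan of \cite{AMV1}; here its error term is just a Marcinkiewicz integral \cite[Chapter I]{St}. For the trace we estimate $u$ along carrot paths, as in \cite{HMT,AMV2}, and then apply McShane's formula \cite{Mc} to a chain distance.

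\section{Notation and preliminaries}

Implicit constants may depend on $d$, $p$, the Ahlfors regularity and uniform rectifiability constants of $E$, and on $a$ and $\theta$ when these appear. The centered Hardy--Littlewood maximal operator of $\sigma$ is denoted by $M$. It is bounded on $L^p(\sigma)$ because $\sigma$ is doubling. Lipschitz functions on subsets of $\R^{d+1}$ are extended to the whole space with the same constant.

\subsection{Sobolev spaces}
A measurable $g\geq0$ is a \emph{Haj\l{}asz upper gradient} of $f:E\to\R$ if
\begin{equation}\label{e:haj}
|f(x)-f(y)|\leq|x-y|\,(g(x)+g(y))
\end{equation}
for all $x,y$ outside a null set. Setting $g=\infty$ on that set, we may assume \eqref{e:haj} for all $x\neq y$. The seminorm $\|f\|_{\dot M^{1,p}(E)}$ is the infimum of $\|g\|_{L^p(\sigma)}$ over such $g$, and $M^{1,p}(E)$ consists of the $f\in L^p(\sigma)$ for which it is finite.

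\subsection{Uniform rectifiability}
A measure $\mu$ on $\R^m$ is \emph{Ahlfors $d$-regular} if $\mu(B(z,r))\approx r^d$ for $z\in\supp\mu$ and $0<r<\diam(\supp\mu)$. It is \emph{uniformly $d$-rectifiable} if, in addition, there are $c,C>0$ such that for all these $z,r$ some $C$-Lipschitz image of a $d$-dimensional ball of radius $r$ meets $B(z,r)$ in $\mu$-measure at least $cr^d$. Our hypothesis on $E$ is that $\sigma$ has these properties.

\subsubsection{Tolsa's $\alpha$ numbers}
A measure is \emph{flat} if it equals $c\,\dH^d|_L$ for some $c\geq0$ and some affine $d$-plane $L$. Set
\[
F_{z,r}(\mu,\nu)=r^{-d-1}\sup_\psi\Big|\int\psi\,d\mu-\int\psi\,d\nu\Big|,\qquad
\alpha_\mu(z,r)=\inf_{\nu\text{ flat}}F_{z,r}(\mu,\nu),
\]
where $\psi$ ranges over the $1$-Lipschitz functions vanishing outside $B(z,r)$. Clearly $r^{d+1}\alpha_\mu(z,r)$ is non-decreasing in $r$.

\begin{theorem}[{\cite[Theorem 1.2]{To}}]\label{t:tolsa}
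If $\mu$ is uniformly $d$-rectifiable in $\R^m$, then
\[
\int_{B(z_0,r_0)}\int_0^{r_0}\alpha_\mu(z,r)^2\,\frac{dr}{r}\,d\mu(z)\leq Cr_0^d
\qquad(z_0\in\supp\mu,\ r_0>0),
\]
where $C$ depends only on $m$, $d$ and the constants in the definition above.
\end{theorem}

Tolsa states this with dyadic cubes; see \cite[Lemma 5.9]{DFM} or \cite[\S2]{DEM} for the equivalent form above. For radii $r>\diam(\supp\mu)$ one simply takes $\nu=0$.

\subsubsection{Tangents}
Since $E$ is rectifiable, almost every $x\in E$ is a \emph{tangent point}: there is a $d$-dimensional subspace $T_x$ such that $\dH^d|_{(E-x)/r}\to\dH^d|_{T_x}$ weakly as $r\to0$ \cite[Theorem 10.2]{Ma}. At a tangent point,
\begin{equation}\label{e:tangent}
\delta(X)=\dist(X-x,T_x)+o(|X-x|)\qquad\text{as }X\to x\text{ in }\R^{d+1}.
\end{equation}
Indeed, an open ball that meets $T_x$ meets $(E-x)/r$ for small $r$. By lower Ahlfors regularity, a closed ball that misses $T_x$ misses $(E-x)/r$ for small $r$. So the $1$-Lipschitz functions $\dist(\cdot,(E-x)/r)$ converge to $\dist(\cdot,T_x)$ pointwise, hence locally uniformly.

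If $f$ is Lipschitz, then for $\sigma$-a.e.\ $x$ its restriction to $x+T_x$ is differentiable at $x$ \cite[Theorem 11.4]{Ma}. The gradient of this restriction is $\nabla_tf(x)\in T_x$.

\subsection{Dyadic lattices}
We use the cubes of \cite[Part I, Chapter 3]{DS}. These form nested Borel partitions $\dD_j$ of $E$, and $Q\in\dD_j$ satisfies $\diam Q\leq\ell(Q):=2^{-j}$ and $\sigma(Q)\approx\ell(Q)^d$. If $E$ is bounded, the lattice starts from the single cube $E$. Cubes of different generations count as different, and the notation $Q\subset R$ includes the requirement $\ell(Q)\leq\ell(R)$.

\subsection{Non-tangential cones}
Let $X\in\Gamma_a(x)$ and let $\xi\in E$ be a nearest point to $X$. Then $X\in\Gamma(y)$ for all $y\in E\cap B(\xi,\delta(X))$. This set lies in $B(x,(a+2)\delta(X))$ and has comparable $\sigma$-measure. Hence
\begin{equation}\label{e:aperture}
\dN_a(F)\lesssim M(\dN(F))\quad\text{everywhere on }E.
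\end{equation}

\section{Existence of the trace and its Sobolev estimate}

Fix $u\in\dV_p$. Let $G\subset E$ be a Borel set of full measure consisting of tangent points at which $M(\dN(\nabla u))<\infty$.

\subsection{Proof of Theorem \ref{t:main}(2): convergence of Whitney averages}

\begin{lemma}\label{l:limits}
Each $x\in G$ has an inner normal, that is, a unit vector $n\perp T_x$ with $x+tn\in\Omega$ for all small $t>0$. The limits $u^\pm(x)$ exist. For every $a\geq2$, they are exactly the cluster values of $u$ at $x$ along $\Gamma_a(x)$.
\end{lemma}

\begin{proof}
Let $n$ be a unit normal and $0<\tau<1$. By \eqref{e:tangent}, if $r$ is small then $\delta(X)>\frac\tau2|X-x|$ on the convex set
\[
C_\tau(n)=\{X\in B(x,r):(X-x)\cdot n>\tau|X-x|\}.
\]
So $C_\tau(n)$ lies in $\Gamma_{2/\tau}(x)$ if $n$ is inner, and misses $\Omega$ otherwise. In the first case $\nabla u$ is bounded on $C_\tau(n)$ by \eqref{e:aperture}, so $u$ is Lipschitz there and has a limit at $x$. This limit equals $\lim_{t\to0^+}u(x+tn)$, whatever $\tau$ is. Taking $\tau=1/2$ shows that it is also the limit in \eqref{e:upm}.

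By \eqref{e:tangent} again, near $x$ the cone $\Gamma_a(x)$ lies in $C_\tau(n)\cup C_\tau(-n)$ with $\tau=1/(2a)$. This identifies the cluster values. It also shows that $n$ or $-n$ is inner, since by the corkscrew condition $\Gamma_a(x)$ accumulates at $x$ when $a$ is large.
\end{proof}

Put $\underline u=\min(u^+,u^-)$ and $\overline u=\max(u^+,u^-)$. These are the lower and upper limits of $u$ along $\Gamma(x)$, so they are Borel functions on $G$. Any measurable function between them, such as their mean, is a trace in the sense of Whitney averages. This proves (2).

\subsection{Proof of Theorem \ref{t:main}(4): the Haj\l{}asz gradient of the trace}
Let $\Omega$ be a local John domain and put $g=\dN_{7/\theta}(\nabla u)$. By \eqref{e:aperture}, $g$ is finite on $G$ and $\|g\|_{L^p(\sigma)}\lesssim\|\dN(\nabla u)\|_{L^p(\sigma)}$. Define a pseudometric on $G$ by
\[
D(x,y)=\inf\sum_{i=0}^{N-1}|x_i-x_{i+1}|\,\big(g(x_i)+g(x_{i+1})\big),
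\]
where the infimum is over all finite sequences $x=x_0,\dots,x_N=y$ in $G$.

\begin{lemma}\label{l:sandwich}
There is $C_0=C_0(d,\theta)$ such that $\underline u(x)\leq\overline u(y)+C_0D(x,y)$ for all $x,y\in G$.
\end{lemma}

\begin{proof}
We may assume that $s=|x-y|>0$. Consider the non-increasing function $m(t)=\inf\{g(z):z\in G,\ |z-x|\leq t\}$. For any sequence as above, the intervals $[\,|x_i-x|,|x_{i+1}-x|\,)$ cover $[0,s)$. The $i$-th has length at most $|x_i-x_{i+1}|$, and $m\leq g(x_i)$ on it. Hence
\begin{equation}\label{e:chain}
\int_0^sm(t)\,dt\leq D(x,y).
\end{equation}

Choose $\xi\in E$ and $r<\min(2s,\diam\Omega)$ with $x,y\in B(\xi,r)$.\footnote{Take $\xi=x$ unless $s=\diam\Omega$. In that case, any $\xi\in E$ with $|\xi-y|=s$ satisfies $E\subset\overline{B(\xi,s)}$, and so lies on the normal line at $y$. Thus any $\xi\in E\setminus\{x\}$ close to $x$ will do.} Let $Y$ be the point given by Definition~\ref{d:john}, and let $\gamma$ be a carrot path from $x$ to $Y$, with $x$ removed. With $t_k=2^{-k}s$, it is the union of the sets
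\[
\gamma_k=\{X\in\gamma:t_k<\theta|X-x|\leq2t_k\},\qquad k\geq0.
\]
Cover $\gamma_k$ by at most $C(d,\theta)$ balls of radius $t_k/2$ centered on $\gamma_k$. These balls lie in $\Omega$, and $\delta>t_k/2$ on them. If $X$ is in one of them and $|z-x|\leq t_k$, then
\[
|X-z|\leq\Big(\frac32+\frac2\theta\Big)t_k<\frac7\theta\,\delta(X).
\]
So $|\nabla u|\leq m(t_k)$ on each ball, and the set $u(\gamma_k)\subset\R$ has measure $\lesssim t_km(t_k)$. By \eqref{e:chain}, the interval $u(\gamma)$ has length $\lesssim\sum_kt_km(t_k)\leq 2D(x,y)$.

This interval contains $u(Y)$, and by Lemma~\ref{l:limits} its closure contains $u^+(x)$ or $u^-(x)$. Therefore $\underline u(x)\leq u(Y)+CD(x,y)$. The same argument for the path from $y$ to $Y$ gives $u(Y)\leq\overline u(y)+CD(x,y)$.
\end{proof}

We now define
\begin{equation}\label{e:T}
\dT u(x)=\inf_{y\in G}\big(\overline u(y)+C_0D(x,y)\big),\qquad x\in G.
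\end{equation}
The lemma and the choice $y=x$ give $\underline u\leq\dT u\leq\overline u$. By the triangle inequality,
\[
|\dT u(x)-\dT u(y)|\leq C_0D(x,y)\leq C_0|x-y|\,(g(x)+g(y)).
\]
Thus $\dT u$ is Lipschitz on each set $G\cap\{g\leq k\}$. It is therefore measurable, and is a trace in the sense of Whitney averages. The same inequality says that $C_0g$ is a Haj\l{}asz upper gradient of $\dT u$. With $y$ fixed, it also gives $\dT u\in L^p(\sigma)$, because $E$ is bounded. This proves (4).

\subsection{An example}\label{s:example}
This subsection justifies Remark~\ref{r:weights}; it is not used in the proof of Theorem~\ref{t:main}. In $\R^3$ let $O=(0,\infty)^3$ and
\[
K=[-1,1]^3\setminus\big(O\cup(-O)\big),\qquad K'=[1,2]^2\times[-2,-1].
\]
So $K$ is a ring of six unit cubes, and $K'$ touches it only at $q=(1,1,-1)$. Let $x_0=(1,-\frac12,\frac12)$, open the window $\Delta=\partial K\cap B(x_0,\frac18)$, and set
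\[
\Omega=B(0,4)\setminus\big(K'\cup(\partial K\setminus\Delta)\big).
\]
This open set is connected, and its piecewise smooth boundary $E$ is uniformly rectifiable.

Near each of its points, $E$ lies in the boundary of a uniform subdomain of $\Omega$. At $0$ and at $q$ this subdomain is a ball with two opposite closed octants removed; elsewhere it is a Lipschitz domain. By compactness, the local John condition holds for small radii. For the other radii use $B(0,4)\setminus(K\cup K')$, a John domain whose boundary contains $E$. This reasoning also applies if the window is closed, that is, if $\Delta$ is replaced by $\varnothing$.

Take smooth $\psi,\chi:\R^3\to[0,1]$, with $\psi=1$ near $0$ and $\supp\psi\subset B(0,\frac12)$, and with $\chi=0$ near $\overline\Delta$ and $\chi=1$ off $B(x_0,\frac14)$. The functions $v=\psi\one_O$ and $u=v+10\chi\one_K$ are smooth in $\Omega$ and have bounded gradients, so they belong to $\dV_p$. Let $p>2$. Then functions in $M^{1,p}(E)$ have continuous representatives \cite[Theorem 6]{Ha}.

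\emph{The weights $0,\frac12,1$ do not suffice.} Suppose that a continuous $f$ were a trace of $u$ with these weights. Then $f=0$ on $\partial K'$, so $f(q)=0$. On the connected set $S=\partial K\setminus B(x_0,\frac14)$, the limit of $u$ is $10$ from inside $K$ and $\psi\one_{\partial O}$ from outside, almost everywhere. So $f(S)\subset[0,1]\cup[5,10]$, and $q\in S$ forces $f(S)\subset[0,1]$. Hence $f=\psi\one_{\partial O}$ a.e.\ on $S$, which contradicts continuity at $0$.

\emph{Linearity may be impossible.} Close the window, and suppose that $\dT$ is a linear trace satisfying (4). Since $\nabla\one_K=0$ in $\Omega$, the function $\dT\one_K$ is constant. It vanishes on $\partial B(0,4)$, so $\dT v=\dT(v+\one_K)$. Near the origin, the left side is $0$ on $\partial(-O)$ and the right side is $1$ on $\partial O$, since in each case the two one-sided limits agree. This again contradicts continuity.

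\section{The extension by averaging}

\subsection{Definition of $u$ and proof of Theorem \ref{t:main}(5)}
Let $\rho\in C^\infty(\Omega)$ be a regularized distance, with $\delta\leq\rho\lesssim\delta$ and $|\nabla^j\rho|\lesssim_j\delta^{1-j}$ \cite[Chapter VI, Theorem 2]{St}. Fix a radial $\varphi\in C_c^\infty(B(0,3))$ with $\varphi\geq0$ and $\varphi=1$ on $B(0,2)$. For $f\in L^1_{\rm loc}(\sigma)$ and $X\in\Omega$ define
\begin{equation}\label{e:ext}
u(X)=\dE f(X)=\frac{\int k(X,y)f(y)\,d\sigma(y)}{\int k(X,y)\,d\sigma(y)},\qquad
k(X,y)=\varphi\Big(\frac{X-y}{\rho(X)}\Big),
\end{equation}
and put $u=f$ on $E$. The operator $\dE$ is linear and preserves constants, and $u$ is smooth in $\Omega$. On the open set where $\delta>\diam E$, if there is one, $u$ is constant.

The function $k(X,\cdot)$ is supported in $B(X,\Lambda\delta(X))$ for some $\Lambda=\Lambda(d)\geq3$, and $|\nabla_X^j\nabla_y^ik|\lesssim\delta(X)^{-i-j}$ for $i,j\leq2$. Let $X\in\Gamma_a(x)$. By doubling, the denominator in \eqref{e:ext} is comparable to $\sigma(B(x,(a+\Lambda)\delta(X)))$. So the quotient rule gives
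\begin{equation}\label{e:size}
\delta(X)^j|\nabla^j\dE f(X)|\lesssim\fint_{B(x,(a+\Lambda)\delta(X))}|f|\,d\sigma,\qquad j=0,1,2.
\end{equation}
Let $g$ be a Haj\l{}asz upper gradient of $f$ and put $g^*=g+Mg$. Applying \eqref{e:size} to $f-f(x)$ and using \eqref{e:haj}, we get
\begin{equation}\label{e:pointwise}
\frac{|u(X)-f(x)|}{\delta(X)}+|\nabla u(X)|+\delta(X)|\nabla^2u(X)|\lesssim g^*(x),\qquad X\in\Gamma_a(x).
\end{equation}
If $g\in L^p(\sigma)$, it follows that $\|\dN(\nabla u)\|_{L^p(\sigma)}\lesssim\|g\|_{L^p(\sigma)}$, and that $u\to f(x)$ non-tangentially wherever $g^*(x)<\infty$. In particular $u^+=u^-=\dT u=f$ a.e. This proves (5) and the first half of (1).

\subsection{Comparison with flat measures}
In this subsection $f$ is $1$-Lipschitz, so \eqref{e:pointwise} holds with $g^*=1$. Write points of $\R^{d+2}$ as $z=(y,s)\in\R^{d+1}\times\R$. Let $\mu$ be the image of $\sigma$ under $\Phi(y)=(y,f(y))$. Since
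\[
|x-y|\leq|\Phi(x)-\Phi(y)|\leq\sqrt2\,|x-y|,
\]
the measure $\mu$ is Ahlfors $d$-regular, and $\Phi$ takes big pieces of Lipschitz images for $\sigma$ to such pieces for $\mu$. Thus \emph{$\mu$ is uniformly rectifiable, with constants independent of $f$}.

\begin{lemma}\label{l:flat}
Let $a\geq2$ and $\kappa=a+\Lambda$. There is $\eta_0>0$, depending only on $a$, $d$ and the Ahlfors regularity constant, with the following property. Suppose that $X\in\Gamma_a(x)$, that $\delta(X)\leq\diam E$, and that $\nu=c\,\dH^d|_L$ is a flat measure in $\R^{d+2}$ with
\[
\eta:=F_{\Phi(x),\,4\kappa\delta(X)}(\mu,\nu)\leq\eta_0.
\]
Then $L$ is the graph of an affine function $A$ over a $d$-plane $P\subset\R^{d+1}$, and
\[
|\nabla u(X)-\nabla(A\circ\pi_P)|+\delta(X)|\nabla^2u(X)|\lesssim\eta,
\]
where $\pi_P$ is the orthogonal projection onto $P$.
\end{lemma}

\begin{proof}
Translate and rescale so that $\Phi(x)=0$ and $\delta(X)=1$. Then $\supp\mu\subset\{|s|\leq|y|\}$, and for $X'$ near $X$ the function $k(X',\cdot)$ is supported in $\{|y|\leq\kappa\}$.

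We first locate $L$. The test function $(1-|z|)_+$ shows that $\nu(B(0,1))\gtrsim1$ if $\eta_0$ is small. So $L$ meets $B(0,1)$ and $c\gtrsim1$. Suppose that $L$ contained a point $z_0=(y,s)$ with $|y|\leq\kappa$ and $|s|=2\kappa$. As $\kappa\geq5$, the ball $B(z_0,2)$ would lie in $B(0,4\kappa)$ and miss $\supp\mu$. The test function $(2-|z-z_0|)_+$ would then give $c\lesssim\eta$, which is impossible for small $\eta_0$. By convexity we conclude that
\begin{equation}\label{e:slab}
|s|<2\kappa\quad\text{on }L\cap\{|y|\leq\kappa\}.
\end{equation}
In particular $L$ is not parallel to the $s$-axis, so it is the graph of an affine function $A$ over a $d$-plane $P$.

For $i=0,1$ and $X'$ near $X$, put
\[
I_i(X')=\int k(X',y)\,s^i\,d\mu(y,s),\qquad J_i(X')=\int k(X',y)\,s^i\,d\nu(y,s).
\]
Then $u=I_1/I_0$. The measure $\nu$ projects to a multiple of $\dH^d|_P$, and the restriction of $k(X',\cdot)$ to $P$ is symmetric about $\pi_P(X')$. Since $A$ is affine, this gives $J_1=(A\circ\pi_P)\,J_0$.

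Let $\chi(s)$ be a $1$-Lipschitz cutoff, equal to $1$ for $|s|\leq2\kappa$ and to $0$ for $|s|\geq3\kappa$. By \eqref{e:slab}, inserting $\chi(s)$ changes none of the four integrals. For $j\leq2$, the functions $(y,s)\mapsto\nabla_X^jk(X,y)\,s^i\chi(s)$ vanish outside $B(0,4\kappa)$ and have Lipschitz constants $\lesssim1$. Hence
\[
|\nabla^j(I_i-J_i)(X)|\lesssim\eta,\qquad i=0,1,\quad j=0,1,2.
\]
Also $|\nabla^jI_i(X)|\lesssim1$ and $I_0(X)\gtrsim1$, so $J_0(X)\gtrsim1$ if $\eta_0$ is small. By the quotient rule, the first and second derivatives at $X$ of
\[
u-A\circ\pi_P=\frac{I_1}{I_0}-\frac{J_1}{J_0}
\]
are $O(\eta)$. The lemma follows, because $A\circ\pi_P$ is affine.
\end{proof}

As a consequence,
\begin{equation}\label{e:alpha}
\delta(X)|\nabla^2u(X)|\lesssim\alpha_\mu\big(\Phi(x),4\kappa\delta(X)\big)\qquad\text{for all }X\in\Gamma_a(x).
\end{equation}
Indeed, the left side vanishes if $\delta(X)>\diam E$. Otherwise, use the lemma when the $\alpha$ number is less than $\eta_0$, and \eqref{e:pointwise} when it is not.

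\subsection{Proof of Theorem \ref{t:main}(1): the square function}
For a cube $Q$, let
\begin{gather*}
W_Q=\{X\in\Omega:\ell(Q)/2<\delta(X)\leq\ell(Q),\ \dist(X,Q)\leq2\ell(Q)\},\\
\omega_Q(f)=\ell(Q)\sup_{W_Q}|\nabla^2\dE f|,
\end{gather*}
with $\omega_Q=0$ if $W_Q$ is empty. We have $W_Q\subset\Gamma_6(x)$ for each $x\in Q$, so we fix $a=6$ and $\kappa=6+\Lambda$. For a cube $R$, put
\[
\dA f(x)=\Big(\sum_{Q\ni x}\omega_Q(f)^2\Big)^{1/2},\qquad
\dA_Rf(x)=\Big(\sum_{Q:\,x\in Q\subset R}\omega_Q(f)^2\Big)^{1/2}.
\]
Both are sublinear in $f$. The sets $W_Q$ with $Q\ni x$ cover $\Gamma(x)\cap\{\delta\leq\diam E\}$ and have volume $\lesssim\ell(Q)^{d+1}$. So $\dS(\delta\nabla^2\dE f)\lesssim\dA f$, and it suffices to prove that
\begin{equation}\label{e:goal}
\|\dA f\|_{L^p(\sigma)}\lesssim\|g^*\|_{L^p(\sigma)}
\end{equation}
whenever $g\in L^p(\sigma)$ is a Haj\l{}asz upper gradient of $f$.

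\begin{lemma}\label{l:local}
For every cube $R$, every $\lambda>0$ and every $0<\ve<1$,
\[
\sigma\{x\in R:\dA_Rf(x)>\lambda,\ g^*(x)\leq\ve\lambda\}\lesssim\ve\,\sigma(R).
\]
\end{lemma}

\begin{proof}
Multiplying $f$, $g$ and $\lambda$ by a constant, we may assume that $\ve\lambda=1/2$. We may also assume that $Z=\{x\in R:g^*(x)\leq1/2\}$ contains a point $x_1$. By \eqref{e:haj}, $f$ agrees on $Z$ with a $1$-Lipschitz function $h$. Write $f=h+b$. Since $b=0$ on $Z$, \eqref{e:haj} gives
\begin{equation}\label{e:b}
|b(y)|\leq\dist(y,Z)\,(g(y)+2)\qquad\text{for a.e. }y\in E.
\end{equation}

Let $\Phi$ and $\mu$ be associated with $h$. By \eqref{e:alpha}, $\omega_Q(h)\lesssim\alpha_\mu(\Phi(x),r)$ whenever $x\in Q$ and $4\kappa\ell(Q)\leq r\leq8\kappa\ell(Q)$. So Theorem~\ref{t:tolsa} yields
\[
\int_R(\dA_Rh)^2\,d\sigma\lesssim\int_{\Phi(R)}\int_0^{8\kappa\ell(R)}\alpha_\mu(z,r)^2\,\frac{dr}r\,d\mu(z)\lesssim\sigma(R).
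\]

For $b$ we use only \eqref{e:size}. If $x\in Z$, then
\[
\dA_Rb(x)\lesssim\sum_{Q:\,x\in Q\subset R}\frac1{\ell(Q)^{d+1}}\int_{B(x,\kappa\ell(Q))}|b|\,d\sigma
\lesssim\int_{B}\frac{|b(y)|}{|x-y|^{d+1}}\,d\sigma(y),
\]
where $B=B(x_1,2\kappa\ell(R))$. Ahlfors regularity gives $\int_Z|x-y|^{-d-1}\,d\sigma(x)\lesssim\dist(y,Z)^{-1}$. By Fubini's theorem, \eqref{e:b} and $Mg(x_1)\leq1/2$,
\[
\int_Z\dA_Rb\,d\sigma\lesssim\int_B(g+2)\,d\sigma\lesssim\sigma(R).
\]
Since $\dA_Rf\leq\dA_Rh+\dA_Rb$, Chebyshev's inequality bounds the measure in the statement by $C(\lambda^{-2}+\lambda^{-1})\sigma(R)\lesssim\ve\,\sigma(R)$.
\end{proof}

To prove \eqref{e:goal}, we may by monotone convergence replace $\omega_Q$ by $0$ for all but finitely many $Q$. Then $\dA f\in L^p(\sigma)$, and Lemma~\ref{l:local} remains true. The set $\{\dA f>\lambda\}$ is the disjoint union of the maximal cubes $R$ with $\sum_{Q\supset R}\omega_Q(f)^2>\lambda^2$. By maximality, $\dA f\leq\lambda+\dA_Rf$ on each such $R$. Summing Lemma~\ref{l:local} over these cubes gives
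\[
\sigma\{\dA f>2\lambda\}\leq C\ve\,\sigma\{\dA f>\lambda\}+\sigma\{g^*>\ve\lambda\}.
\]
Integrating against $p\lambda^{p-1}\,d\lambda$, we get
\[
2^{-p}\|\dA f\|_{L^p(\sigma)}^p\leq C\ve\,\|\dA f\|_{L^p(\sigma)}^p+\ve^{-p}\|g^*\|_{L^p(\sigma)}^p.
\]
Choosing $\ve$ with $C\ve\leq2^{-p-1}$ proves \eqref{e:goal}, and with it (1).

\subsection{Proof of Theorem \ref{t:main}(3): Lipschitz data}
We may assume that $f$ is $1$-Lipschitz. By \eqref{e:pointwise}, $|\nabla u|\lesssim1$ in $\Omega$, and $|u(X)-f(\xi)|\lesssim\delta(X)$ if $\xi\in E$ is a nearest point to $X$. Let $X,Y\in\overline\Omega$. If $|X-Y|<\max(\delta(X),\delta(Y))$, the segment $[X,Y]$ lies in $\Omega$ and we integrate $\nabla u$ along it. Otherwise we compare $u(X)$ and $u(Y)$ with the values of $f$ at nearest boundary points, which are at most $3|X-Y|$ apart. In both cases $|u(X)-u(Y)|\lesssim|X-Y|$.

Now let $x$ be a tangent point at which $v=\nabla_tf(x)$ exists, and translate so that $x=0$ and $f(0)=0$. Then $f(y)=v\cdot y+o(|y|)$ for $y\in T_0$. The same holds for $y\in E$, by \eqref{e:tangent} and because $f$ is Lipschitz. Let $\nu$ be the image of $\dH^d|_{T_0}$ under $y\mapsto(y,v\cdot y)$. It is a flat measure on a plane through the origin. For $\psi\in C_c(\R^{d+2})$,
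\[
r^{-d}\int\psi(z/r)\,d\mu(z)=\int_{E/r}\psi\Big(y,\frac{f(ry)}r\Big)\,d\dH^d(y)\longrightarrow\int\psi\,d\nu
\qquad\text{as }r\to0.
\]
By the Arzel\`a--Ascoli theorem, the convergence is uniform over $1$-Lipschitz $\psi$ vanishing outside the unit ball. That is, $F_{0,r}(\mu,\nu)\to0$. For this $\nu$ we have $A\circ\pi_P(X)=v\cdot X$. So Lemma~\ref{l:flat} shows that $\nabla u(X)\to v$ as $X\to0$ in any cone $\Gamma_a(0)$. This proves (3) and completes the proof of Theorem~\ref{t:main}.\qed

\end{document}
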